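\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\hur}{\operatorname{hur}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\J}{\mathbb{J}}

\begin{document}
\title[Batalin-Vilkovisky algebras and spherical classes]
{Batalin-Vilkovisky algebras and rotations of spherical classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaudens and Menichi computed $H_*(\Omega^nX;\Q)$ as an algebra over the
homology of the framed $n$-disks operad, and expressed the action of $SO(n)$
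on spherical classes through the $J$-homomorphism. We give shorter proofs of
these theorems. A spherical class of positive degree has a spare suspension
coordinate. Rotating this coordinate along with the other $n$ gives the
rational computation. Adding along it gives the formula for the
$J$-homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq2$, spaces are compactly generated, and $X$ is a pointed
space. We write $S^n=\mathbb{R}^n\cup\{\infty\}$ and $\Omega^nX=map_*(S^n,X)$.
By work of F.~Cohen~\cite{CLM}, the Pontryagin product and the Browder bracket
make the homology of $\Omega^nX$ over a field into an $e_n$-algebra.

\begin{defin}
An {\it $e_n$-algebra} is a graded commutative algebra with a graded Lie
bracket of degree $n-1$ which satisfies the Poisson relation
$$\{a,bc\}=\{a,b\}c+(-1)^{(|a|+n-1)|b|}\,b\{a,c\}.$$
For $n$ even, a {\it $BV_n$-algebra} is an $e_n$-algebra together with a
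square-zero operator $BV$ of degree $n-1$ such that
\begin{equation}\label{bv}
BV(ab)=(BVa)\,b+(-1)^{|a|}a\,(BVb)+(-1)^{|a|}\{a,b\}.
\end{equation}
\end{defin}

If $SO(n)$ acts on $X$ and fixes the base point, then it acts on $\Omega^nX$ by
$$(A\cdot\varphi)(z)=A\cdot\varphi(A^{-1}z).$$
The $e_n$-algebra structure and this action together make $H_*\Omega^nX$ an
algebra over the homology of the framed $n$-disks operad
$f\mathcal{D}_n$~\cite{Getzler,SW}. Outside section~\ref{rational}, the action
on $X$ is the trivial one.

For $n$ even, there is an isomorphism of algebras \cite[\S3.D]{Hatcher}
\begin{equation}\label{so}
H_*(SO(n);\Q)\cong H_*(SO(n-1);\Q)\otimes\Lambda a_{n-1},
\end{equation}
where $a_{n-1}$ is primitive and is sent to the fundamental class by the
evaluation $SO(n)\to S^{n-1}$. The action of $a_{n-1}$ makes
$H_*(\Omega^nX;\Q)$ a $BV_n$-algebra \cite[Theorem 5.4]{SW}. Our theorems hold
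for every choice of $a_{n-1}$. For $n=2$ and any coefficients, $BV$ denotes
the action of $[S^1]$, as in~\cite{Getzler}.

Gaudens and Menichi~\cite{GM} determined these structures. We reprove their
Theorems 2.1, 4.3, 5.6 and 6.2 and their Corollary 5.7 (in the numbering of the
arXiv version), without using any result proved in that paper.

In section~\ref{rational}, we show that rationally only $a_{n-1}$ can act
non-trivially (Theorem~\ref{trivial}). The idea of passing through a monoid of
self-maps of a sphere comes from~\cite{GM}. We only need it for odd spheres,
and we need no homotopy inverse in the monoid.

In section~\ref{free}, we prove that $H_*(\Omega^nX;\Q)$ is a free
$BV_n$-algebra when $n$ is even and $X$ is $n$-connected
(Theorem~\ref{main}). As in~\cite{GM}, we start from Cohen's description of
the underlying $e_n$-algebra, and the point is to show that $BV$ kills
spherical classes. In~\cite{GM}, this is done by restricting $BV$ to
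primitives, rationalizing $X$, and representing $BV$ as a homotopy operation.
We replace these steps by one observation: a map $S^j\wedge S^n\to X$ is also
a map $S^{j-1}\wedge S^{n+1}\to X$, and $n+1$ is odd. A variant
(Remark~\ref{reflections}) uses an explicit null-homotopy and no information
about homotopy groups of spheres.

In section~\ref{jhom}, we relate the action of $SO(n)$ to the $J$-homomorphism
(Theorem~\ref{jformula}). The proof in~\cite{GM} first expresses the action
through the coproduct, the Pontryagin product, the antipode and the
composition pairing in homology. It then compares that pairing with
composition in homotopy. We use none of these operations: we apply a single
homomorphism to the equation that defines $J$. That equation is classical;
compare the description of sphere bundles with a section by James and
Whitehead~\cite{JW}.

In section~\ref{modtwo}, we deduce that $BV$ is non-zero on
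$H_1(\Omega^2S^3;\F_2)$ (Theorem~\ref{sthree}). Other proofs appear
in~\cite{GM} and in the appendix of~\cite{Menichi}, and~\cite{GM} reports an
independent one by Kallel and Salvatore. Gaudens~\cite{Gaudens} later computed
this operator in all degrees.

\section{The action of $H_*(SO(n);\Q)$ on $H_*(\Omega^nX;\Q)$}\label{rational}

Let $M_m$ be the monoid of pointed maps $S^m\to S^m$ of degree one, and let
$\Theta:SO(m)\to M_m$ be given by one-point compactification. We identify
$S^k\wedge S^m$ with $S^{k+m}$ and put $\Sigma^ku=\id_{S^k}\wedge u$. The
subgroup $SO(m)$ of $SO(k+m)$ acts on the last $m$ coordinates, so its
inclusion corresponds under $\Theta$ to $\Sigma^k:M_m\to M_{k+m}$.

The following is a form of Serre's finiteness theorem.

\begin{lem}\label{serre}
If $m$ is odd, then $M_m$ has the rational homology of a point.
\end{lem}

\begin{proof}
The space $M_m$ is a path component of $\Omega^mS^m$, so
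$\pi_kM_m\cong\pi_{k+m}S^m$ for $k\geq1$. These groups are finite since $m$ is
odd, and a path-connected H-space with finite homotopy groups has no rational
homology in positive degrees~\cite{Serre51,Serre53}.
\end{proof}

\begin{theor}[{\cite[Theorem 2.1]{GM}}]\label{trivial}
Let $M_n$ act on $X$ fixing the base point, and let $SO(n)$ act on $X$ through
$\Theta$. For $i>0$, the group $H_i(SO(n);\Q)$ acts by zero on
$H_*(\Omega^nX;\Q)$, unless $n$ is even and $i=n-1$. In that case, every class
acts as a multiple of $a_{n-1}$.
\end{theor}

The hypothesis covers all spaces with the trivial action, and all suspensions
$S^n\wedge Y$ with the action on the first factor.

\begin{proof}
Let $m$ be whichever of $n-1$ and $n$ is odd. The action of $SO(m)$ is the
composite
$$SO(m)\times\Omega^nX\longrightarrow(M_m\times M_m)\times\Omega^nX
\longrightarrow\Omega^nX,$$
where the first map is induced by $A\mapsto(\Theta(A),\Theta(A^{-1}))$ and the
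second sends $(u,v,\varphi)$ to
$z\mapsto(\Sigma^{n-m}u)\cdot\varphi\big((\Sigma^{n-m}v)(z)\big)$.
By Lemma~\ref{serre}, $H_{>0}(SO(m);\Q)$ acts by zero. This settles the case
of odd $n$. For $n$ even, (\ref{so}) shows that the ideal generated by
$H_{>0}(SO(n-1);\Q)$ has $1$ and $a_{n-1}$ as a basis of a complement.
\end{proof}

\section{Computation of the $BV_n$-algebra $H_*(\Omega^nX;\Q)$}\label{free}

From now on, $SO(n)$ acts trivially on $X$. For a pointed map
$g:K\wedge S^n\to X$, we denote by $\ad g:K\to\Omega^nX$ its adjoint,
$(\ad g)(y)(z)=g(y,z)$. We write $\hur$ for the Hurewicz homomorphism. The
{\it spherical} classes of $H_j\Omega^nX$ are the classes $\hur(\ad g)$ with
$g\in\pi_{j+n}X$.

\smallskip\noindent{\bf Spherical classes.}
The next proposition requires no connectivity assumption on $X$.

\begin{proposition}\label{spare}
Let $n$ be even and let $i,j\geq1$. Then $H_i(SO(n);\Q)$ annihilates every
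spherical class of $H_j(\Omega^nX;\Q)$.
\end{proposition}

\begin{proof}
Let $g$ be a pointed map from $S^j\wedge S^n=S^{j-1}\wedge S^{n+1}$ to $X$.
Define
\begin{align*}
W&:M_{n+1}\times S^j\to\Omega^nX, & W(u,y)&=\ad(g\circ\Sigma^{j-1}u)(y),\\
\rho&:SO(n)\to M_{n+1}, & \rho(A)&=\Sigma\,\Theta(A^{-1}).
\end{align*}
Then $W(\rho(A),y)$ is the map $z\mapsto g(y,A^{-1}z)$, which is
$A\cdot(\ad g)(y)$. Hence, for $x\in H_i(SO(n);\Q)$,
\begin{equation}\label{factor}
x\cdot\hur(\ad g)=W_*\big(\rho_*x\times[S^j]\big).
\end{equation}
Since $n+1$ is odd, $\rho_*x=0$ by Lemma~\ref{serre}.
\end{proof}

\noindent{\bf Free algebras.}
Let $L$ be a graded Lie algebra over $\Q$, and let $V=s^{1-n}L$ be $L$ with
degrees lowered by $n-1$. The Poisson relation extends the bracket of $V$ to
the free graded commutative algebra $\Lambda V$, which becomes an
$e_n$-algebra. We use the following classical result, which does not involve
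the action of $SO(n)$.

\begin{theor}[F.~Cohen {\cite[p.~214]{CLM}, \cite{Cohen}}]\label{cohen}
Let $X$ be $n$-connected and let $L=\pi_*\Omega X\otimes\Q$ with the Samelson
bracket, so that $V=\pi_*\Omega^nX\otimes\Q$. Then $\hur$ extends to an
isomorphism of $e_n$-algebras $\Lambda V\to H_*(\Omega^nX;\Q)$.
\end{theor}

For $n$ even, the {\it free $BV_n$-algebra on $L$ with zero differential},
written $\Lambda s^{1-n}(L,0)$, is the $e_n$-algebra $\Lambda V$ with the
Chevalley-Eilenberg operator
\begin{equation}\label{ce}
d(v_1\cdots v_k)=\sum_{r<s}(-1)^{|v_r|}\,\varepsilon_{rs}\,
\{v_r,v_s\}\,v_1\cdots\widehat{v_r}\cdots\widehat{v_s}\cdots v_k .
\end{equation}
Here $\varepsilon_{rs}$ is the Koszul sign for moving $v_r$ and $v_s$ to the
front.

\begin{theor}[{\cite[Theorem 4.3]{GM}}]\label{main}
For $n\geq2$ even and $X$ an $n$-connected space, the Hurewicz homomorphism
extends to an isomorphism of $BV_n$-algebras
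$$\Lambda s^{1-n}(\pi_*\Omega X\otimes\Q,0)\cong H_*(\Omega^nX;\Q).$$
\end{theor}

\begin{proof}
Identify the two $e_n$-algebras by Theorem~\ref{cohen}. We have $BV(1)=0$,
since the constant map is a fixed point. The space $V$ is spanned by spherical
classes of positive degree, so $BV$ vanishes on $V$ by
Proposition~\ref{spare}. For $v_1,\dots,v_k\in V$, relation~(\ref{bv})
therefore reads
$$BV(v_1\cdots v_k)=(-1)^{|v_1|}\{v_1,v_2\cdots v_k\}
+(-1)^{|v_1|}v_1\,BV(v_2\cdots v_k).$$
By the Poisson relation, the first term is the part of~(\ref{ce}) with $r=1$.
By induction on $k$, the second term is the part with $r>1$. Thus $BV=d$.
\end{proof}

Together, Theorems~\ref{trivial}, \ref{cohen} and~\ref{main} describe the
whole $H_*(f\mathcal{D}_n;\Q)$-algebra $H_*(\Omega^nX;\Q)$ for $X$
$n$-connected and for all $n\geq2$.

\begin{rem}\label{reflections}
For a natural choice of $a_{n-1}$, even Lemma~\ref{serre} can be avoided in
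this proof. Formula~(\ref{factor}) holds over $\Z$, and $\rho$ factors through
the inclusion $SO(n)\subset SO(n+1)$. So every class that dies in
$H_*(SO(n+1);\Z)$ annihilates the spherical classes of positive degree.

Let $r_v$ be the reflection in the hyperplane orthogonal to a unit vector $v$,
and fix a unit vector $e\in\mathbb{R}^n$. The map $\tau:S^{n-1}\to SO(n)$,
$v\mapsto r_vr_e$, is the classical characteristic map of the tangent bundle
of $S^n$ \cite[\S23]{Steenrod}. It is null-homotopic in $SO(n+1)$, because the
same formula extends it over a hemisphere of $S^n$. For $n$ even, the map
$v\mapsto\tau(v)e=2\langle v,e\rangle v-e$ has degree $2$: the preimage of $e$
is $\{\pm e\}$, and both local degrees are $1$. We may therefore take
$a_{n-1}=\frac12\hur(\tau)$, and this class kills the spherical classes of
positive degree.
\end{rem}

\section{Rotations of spherical classes and the $J$-homomorphism}\label{jhom}

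In this section, homology has integer coefficients unless a field is
specified. The formulas then hold with coefficients in any commutative ring.

Let $i\geq1$ and $f\in\pi_iSO(n)$. The $J$-homomorphism
$\J:\pi_iSO(n)\to\pi_{i+n}S^n$ is defined by translating $\Theta\circ f$ to
the component of the constant map in $\Omega^nS^n$. In other words,
$\Theta\circ f$ is freely homotopic to the loop sum of $\ad(\J f)$ and the
constant family $\id_{S^n}$. Taking adjoints, we get an equation in the
abelian group $[S^i_+\wedge S^n,S^n]$:
\begin{equation}\label{defJ}
\theta_f=\J f\circ q+p.
\end{equation}
Here $\theta_f(t,z)=f(t)z$, $p(t,z)=z$, and
$q:S^i_+\wedge S^n\to S^i\wedge S^n$ is the quotient map.

\begin{theor}[{\cite[Theorem 5.6]{GM}}]\label{jformula}
Let $X$ be any pointed space and let $i,j\geq1$. For $f\in\pi_iSO(n)$ and
$g\in\pi_{j+n}X$, we have in $H_{i+j}\Omega^nX$
$$\hur(f)\cdot\hur(\ad g)=-(-1)^{ij}\,\hur\big(\ad(g\circ\Sigma^j\J f)\big).$$
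\end{theor}

\begin{proof}
To a map $u:S^i_+\wedge S^n\to S^n$ we associate the map
$$\hat u:S^j\wedge S^i_+\to\Omega^nX,\qquad \hat u(y,t)(z)=g(y,u(t,z)),$$
and the class $\Phi(u)=\hat u_*\omega$, where
$\omega\in H_{j+i}(S^j\wedge S^i_+)$ is the image of $[S^j]\times[S^i]$.

The function $\Phi$ is a homomorphism. Indeed, $u\mapsto\hat u$ takes sums to
loop sums. Since $j\geq1$, the loop sum on $[S^j\wedge S^i_+,\Omega^nX]$ equals
the sum defined by pinching $S^j$ (the Eckmann-Hilton argument), and reduced
homology is additive for the latter.

The map $\bar f:t\mapsto f(t)^{-1}$ represents $-f$, so~(\ref{defJ}) gives
$\Phi(\theta_{\bar f})=\Phi(p)-\Phi(\J f\circ q)$. We read off the three
terms.
\begin{itemize}
\item For $u=\theta_{\bar f}$, we have $\hat u(y,t)=f(t)\cdot(\ad g)(y)$.
Exchanging $S^j$ and $S^i$ gives $\Phi(u)=(-1)^{ij}\hur(f)\cdot\hur(\ad g)$.
\item For $u=p$, the map $\hat u$ factors through $S^j$. Since $i\geq1$, we
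get $\Phi(u)=0$.
\item For $u=\J f\circ q$, the map $\hat u$ is the quotient map onto
$S^j\wedge S^i$ followed by $\ad(g\circ\Sigma^j\J f)$. So
$\Phi(u)=\hur(\ad(g\circ\Sigma^j\J f))$.\qedhere
\end{itemize}
\end{proof}

The case $n=\infty$ of an infinite loop space follows, since each element of
$\pi_iSO$ comes from some $SO(n)$ and an infinite loop space is an $n$-fold
loop space for that $n$.

\begin{cor}[{\cite[Corollary 5.7]{GM}}]\label{eta}
Let $\eta:S^3\to S^2$ be the Hopf map, let $j\geq1$ and let
$g\in\pi_{j+2}X$. Then in $H_{j+1}\Omega^2X$,
$$BV\big(\hur(\ad g)\big)=-(-1)^j\hur\big(\ad(g\circ\Sigma^j\eta)\big).$$
Over a field in which $2\neq0$, the operator $BV$ therefore kills all
spherical classes of positive degree.
\end{cor}

\begin{proof}
Apply Theorem~\ref{jformula} to the identity of $S^1=SO(2)$, whose image under
$\J$ is $\eta$. For $j\geq1$, the class $\Sigma^j\eta$ has order $2$.
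\end{proof}

\section{The Batalin-Vilkovisky operator on $H_1(\Omega^2S^3;\F_2)$}
\label{modtwo}

Homology now has coefficients in $\F_2$. The following theorem shows that the
last assertion of Corollary~\ref{eta} fails in characteristic $2$.

\begin{theor}[{\cite[Theorem 6.2]{GM}}]\label{sthree}
The spaces $H_1(\Omega^2S^3;\F_2)$ and $H_2(\Omega^2S^3;\F_2)$ have dimension
one, and $BV$ is an isomorphism from the first to the second.
\end{theor}

\begin{proof}
Let $Y$ be a CW model of $\Omega^2S^3$. It is connected, $\pi_1Y=\Z$ is
generated by $\ad(\id_{S^3})$, and $\pi_2Y=\Z/2$ is generated by
$\ad(\Sigma\eta)$. So $\hur(\ad\id_{S^3})$ is a basis of $H_1Y$, and by
Corollary~\ref{eta} its image under $BV$ is $\hur(\ad\Sigma\eta)$. It remains
to see that this class is a basis of $H_2Y$.

Let $\tilde Y$ be the universal cover and let $T$ generate its group of deck
transformations. The chain complex $C_*Y$ is the cokernel of the injection
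$T-1:C_*\tilde Y\to C_*\tilde Y$. This gives the exact sequence of an infinite
cyclic covering~\cite{Milnor}:
$$H_2\tilde Y\xrightarrow{\,T-1\,}H_2\tilde Y\longrightarrow H_2Y
\longrightarrow H_1\tilde Y=0.$$
By the Hurewicz theorem, $H_2\tilde Y=\F_2$, generated by a lift of
$\ad(\Sigma\eta)$. The automorphism $T$ of $\F_2$ is the identity, so
$H_2\tilde Y\to H_2Y$ is an isomorphism.
\end{proof}

The algebra $H_*(\Omega^2S^3;\F_2)$ is polynomial on classes $u_k$ of degree
$2^k-1$, $k\geq1$ \cite{CLM}. In these terms, the theorem says that
$BV(u_1)=u_1^2$.

\end{document}
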